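\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{subthm}{Theorem}[subsection]
\newtheorem{subcor}[subthm]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\HT}{\operatorname{ht}}
\newcommand{\rcp}{\operatorname{rcp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cen}{\operatorname{cen}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_2}
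\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Entropy, nuclear embeddings and group automorphisms]{Topological entropy, nuclear embeddings and group automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirchberg's embedding theorem has no entropy--preserving version. We construct an automorphism of a separable exact $C^*$--algebra whose topological entropy is zero, although each of its extensions to a nuclear $C^*$--algebra has infinite entropy. This answers a question of Brown. The algebra can be made simple and purely infinite, and the automorphism inner. We also show that every automorphism of a word hyperbolic group has entropy zero on the reduced group $C^*$--algebra, and that an irreducible lattice in a semisimple Lie group has this property exactly when it is cocompact or of rank one.
\end{abstract}
\maketitle

\section{Introduction.}

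Voiculescu \cite{V} defined the topological entropy $\HT(\alpha)$ of an automorphism of a nuclear $C^*$--algebra as the growth rate of completely positive approximations along orbits. Brown \cite{B} carried the definition over to exact algebras, by letting the approximations take values outside the algebra. By Kirchberg's theorem \cite{KP}, the separable exact algebras are precisely the subalgebras of the Cuntz algebra $\mathcal O_2$. One would therefore expect Brown's invariant to be nothing but Voiculescu's, computed in a well chosen nuclear extension. We consider three questions about entropy beyond the nuclear case.

The first is whether this expectation is right. Brown \cite[Remark 2.3]{B} asked whether $A\rtimes_\alpha\Z$ can always be embedded in $\mathcal O_2$ so that the implementing unitary has entropy $\HT(\alpha)$ there. Brown, Dykema and Shlyakhtenko \cite{BDS} proved that $\HT(\alpha*\beta)=\max(\HT(\alpha),\HT(\beta))$, and deduced a positive answer for nuclear $A$ having an invariant state with faithful GNS representation. They also embedded every separable nuclear system in $\mathcal O_\infty$ without changing its entropy. Our main result, Theorem~\ref{thm:main}, shows that for exact algebras the answer is negative in the strongest sense. \emph{There is a separable exact system of entropy zero such that every nuclear system containing it has infinite entropy.}

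The obstruction is the non--amenability of $\F$. We build a slowly varying family of regular representations of $\F$, indexed by a discrete cube, and let the dynamics test each direction of the cube at its own time scale. In an extension of finite entropy, every element is forced to vary slowly over the cube as well. This produces an $\F$--invariant state, which a nuclear algebra cannot have.

The second question is the entropy of automorphisms of discrete groups, acting on reduced group $C^*$--algebras. These are the basic non--nuclear examples, and they are singled out in \cite[\S6.2]{BDS}. Earlier work treats crystallographic groups \cite{BG}, permutations of free generators \cite{BC,D2} and free products \cite{BDS}. Those methods do not reach an automorphism of $\F$ as simple as $a\mapsto ab$, $b\mapsto a$, which preserves no free splitting. We prove that \emph{every automorphism of every word hyperbolic group has entropy zero} (Theorem~\ref{thm:hyp}). Ozawa \cite{O3} has recently shown that free groups are uniformly exact. Entropy requires a different kind of information, since no subexponential bound can depend only on the number of group elements involved: the elements $a,a^2,a^4,\dots,a^{2^n}$ already need exponential rank.

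The third question is what happens in higher rank. We prove that \emph{all automorphisms of an irreducible lattice in a semisimple Lie group have entropy zero if and only if the lattice is cocompact or the rank is one} (Theorem~\ref{thm:lattice}).

The proof of the main theorem occupies Sections 3 and 4, and is independent of the results on groups. We do not know whether the two subjects meet.

\begin{question}
Is there an automorphism of a countable exact group which has finite entropy, but no nuclear extension of finite entropy?
\end{question}

\section{Preliminaries.}

\subsection{Rank and entropy.}

Let $\omega$ be a finite subset of a $C^*$--algebra $A\subset B(H)$. The number $\rcp(\omega,\epsilon)$ is the least rank of a finite dimensional $C^*$--algebra $X$ admitting contractive completely positive maps $\Phi:A\to X$ and $\Psi:X\to B(H)$ with $\|\Psi\Phi(a)-a\|<\epsilon$ for $a\in\omega$. Here the rank is the dimension of a maximal abelian subalgebra. The algebra $A$ is exact if and only if all these numbers are finite. For $\alpha\in\Aut(A)$ put $\omega(n)=\omega\cup\dots\cup\alpha^{n-1}(\omega)$ and
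\[
\HT(\alpha)=\sup_{\omega,\epsilon}\limsup_{n\to\infty}\frac1n\log\rcp(\omega(n),\epsilon).
\]
An \emph{extension} of $(A,\alpha)$ is a system $(B,\beta)$ with $A\subset B$ and $\beta|_A=\alpha$. The inclusion need not be unital. We use the following standard facts.

\begin{thm*}[\cite{V,B}]
\leavevmode
\begin{enumerate}
\item The number $\rcp(\omega,\epsilon)$ depends only on the pair $\omega\subset C^*(\omega)$. In particular, entropy does not decrease in extensions.
\item In the definition of $\HT$, one may restrict $\omega$ to lie in a given set with dense linear span.
\item $\HT(\alpha^p)=|p|\HT(\alpha)$ for $p\ne0$, and $\HT(\alpha\oplus\beta)=\max(\HT(\alpha),\HT(\beta))$.
\item Entropy is unchanged by adjoining a unit, by tensoring with the identity of a unital exact algebra, and by passing to the implementing inner automorphism of $A\rtimes_\alpha\Z$.
\end{enumerate}
\end{thm*}

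If $\pi_1,\dots,\pi_r$ are jointly faithful $*$--homomorphisms of $C^*(\omega)$, then taking direct sums gives
\begin{equation}\label{eq:sum}
\rcp(\omega,\epsilon)\le\sum_i\rcp(\pi_i(\omega),\epsilon).
\end{equation}
If each element of $\omega$ is within $\eta$ of an element of $\omega'$, then
\begin{equation}\label{eq:pert}
\rcp(\omega,\epsilon+2\eta)\le\rcp(\omega',\epsilon).
\end{equation}

\subsection{Products and random signs.}

The first lemma is the usual multiplicative domain estimate. The second expresses the principle, used by Kerr and Li \cite{K,KL}, that small rank excludes large copies of $\ell^1$.

\begin{lem}\label{lem:prod}
Let $\omega=\omega^*$ be a finite set of contractions, and let $\omega'=\omega\cup\{x^*x:x\in\omega\}$. Let $\omega^{(d)}$ be the set of products of at most $d$ elements of $\omega$. Then $\rcp(\omega^{(d)},2d\sqrt\epsilon)\le\rcp(\omega',\epsilon)$ for $0<\epsilon\le1$.
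\end{lem}

\begin{proof}
Let $T=\Psi\Phi$ be within $\epsilon$ of the identity on $\omega'$, and write $T=V^*\pi(\cdot)V$ with $\|V\|\le1$. For $x\in\omega$,
\[
(\pi(x)V-Vx)^*(\pi(x)V-Vx)\le T(x^*x)-T(x)^*x-x^*T(x)+x^*x\le3\epsilon.
\]
Hence $T(x_1\cdots x_d)$ is within $(d-1)\sqrt{3\epsilon}$ of $T(x_1)x_2\cdots x_d$, which is within $\epsilon$ of $x_1\cdots x_d$.
\end{proof}

\begin{lem}\label{lem:signs}
Let $x_1,\dots,x_k$ be self--adjoint contractions, and put $D=\rcp(\{x_i\},\epsilon)$. For independent uniform signs,
\[
\E\Big\|\sum_i\pm x_i\Big\|\le k\epsilon+\sqrt{2k\log(2D)}.
\]
\end{lem}

\begin{proof}
We have $\|\sum\pm x_i\|\le k\epsilon+\|\sum\pm\Phi(x_i)\|$, and we may regard the $\Phi(x_i)$ as self--adjoint contractions in $M_D$. For such matrices the expected norm is at most $\sqrt{2k\log(2D)}$ by \cite[Theorem 4.1.1]{T}.
\end{proof}

\subsection{Group automorphisms and colorings.}\label{sec:col}

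Let $\Gamma$ be a discrete group, viewed inside $C^*_r(\Gamma)$. For $\gamma\in\Aut(\Gamma)$ we write $\HT(\gamma)$ for the entropy of the induced automorphism of $C_r^*(\Gamma)$. Let $\Omega,F\subset\Gamma$ be finite. An \emph{$(\Omega,K,F)$--coloring} is a map $c$ from $\Gamma$ onto a set $Z$ such that
\begin{enumerate}
\item $|c(x\Omega)|\le K$ for all $x\in\Gamma$;
\item $c(x)=c(y)$ implies $x^{-1}y\in F$.
\end{enumerate}
The next lemma combines two arguments of Ozawa \cite{O1,O2}, keeping track of the rank. Compare also \cite{BG}.

\begin{lem}\label{lem:col}
Let $\omega\subset\Gamma$ be finite and symmetric with $1\in\omega$, and let $\Omega=\omega^k$. If there is an $(\Omega,K,F)$--coloring, then $\rcp(\omega,\epsilon)\le|F||\Omega|$ for all $\epsilon>4\log(2K)/k$.
\end{lem}

\begin{proof}
Put $b=\log(2K)/k$. For $z\in Z$ let $d(x,z)$ be the least $i$ with $z\in c(x\omega^i)$, or $\infty$ if there is none. Set
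\[
w_x(z)=\max\big(e^{-b\,d(x,z)}-\tfrac1{2K},\,0\big).
\]
Then $w_x$ is supported in $c(x\Omega)$, and $\|w_x\|_1\ge\frac12$. For $y\in x\omega$ we have $|w_x(z)-w_y(z)|\le b(w_x(z)+w_y(z)+\frac1{2K})$. Summing over the two supports gives
\[
\|w_x-w_y\|_1\le b(\|w_x\|_1+\|w_y\|_1+1)\le4b\max(\|w_x\|_1,\|w_y\|_1).
\]
So the probability measures $\mu_x=w_x/\|w_x\|_1$ satisfy $\|\mu_x-\mu_y\|_1\le8b$, and hence $\langle\sqrt{\mu_x},\sqrt{\mu_y}\rangle\ge1-4b$.

Choose a point $p_z$ of each color $z$, and define an isometry
\[
V:\ell^2(\Gamma)\to\ell^2(F\Omega)\otimes\ell^2(Z),\qquad
V\delta_x=\sum_z\sqrt{\mu_x(z)}\,\delta_{p_z^{-1}x}\otimes\delta_z .
\]
Represent $C^*_r(\Gamma)$ by $\rho(g)\delta_x=\delta_{xg^{-1}}$. Let $\Phi$ be the compression to $\ell^2(F\Omega)$, and let $\Psi=V^*(\cdot\otimes1)V$. Then $\Psi\Phi(\rho(g))\delta_x=\langle\sqrt{\mu_x},\sqrt{\mu_{xg^{-1}}}\rangle\,\delta_{xg^{-1}}$. The error on $\omega$ is therefore at most $4b$.
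\end{proof}

\begin{cor}\label{cor:col}
Let $\gamma\in\Aut(\Gamma)$. For finite symmetric $\omega\ni1$ put
\begin{equation}\label{eq:Omega}
k=\lceil\log^2n\rceil,\qquad\Omega=\omega(n)^k,\qquad\text{so that}\quad\log|\Omega|=O(\log^3n).
\end{equation}
Suppose that for each such $\omega$ there are $(\Omega,K,F)$--colorings with $K=n^{O(1)}$ and $\log|F|=o(n)$ as $n\to\infty$. Then $\HT(\gamma)=0$.
\end{cor}

\section{A cube of regular representations.}

Let $S$ be a pair of free generators of $\F$, and fix an integer $\nu\ge1$. Choose a finite quotient $G$ of $\F$ in which every nontrivial element of length at most $4\nu$ survives. Its Cayley graph has edge set $E=G\times S$, the edge $(x,s)$ joining $x$ to $sx$. Let $\partial:\Z_2^E\to\Z_2^G$ be the boundary map modulo two, and put
\[
Y_x=\{y\in\Z_2^E:\partial y=\delta_1+\delta_x\},\qquad x\in G.
\]
The graph is connected, so each $Y_x$ is a coset of $\ker\partial$. Moreover
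\begin{equation}\label{eq:Y}
Y_x+\delta_{(x,s)}=Y_{sx}.
\end{equation}
The use of chains modulo two to place a graph in a cube is borrowed from \cite{AGS}.

Let $\mathcal M$ be the reduced free product of copies of $C[0,1]$, indexed by $E$ and taken with respect to Lebesgue measure. Denote by $h_j$ the identity function in the $j$--th copy. The algebra $\mathcal N=B(\ell^2(G))\otimes\mathcal M$ is exact \cite{D1}, and its natural trace is faithful. We write $e_{a,b}$ for matrix units.

\begin{lem}\label{lem:cube}
There are unitaries $u_y(s)\in\mathcal N$, for $y\in\Z_2^E$ and $s\in S$, with the following properties.
\begin{enumerate}
\item For each $y$, the map $s\mapsto u_y(s)$ extends to an embedding of $C^*_r(\F)$.
\item $\|u_y(s)-u_{y+\delta_j}(s)\|\le2\pi/\nu$ for all $y$, $s$ and $j\in E$.
\item If $y\in Y_x$, then $u_y(s)(e_{x,x}\otimes1)=e_{sx,x}\otimes1$.
\end{enumerate}
\end{lem}

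\begin{proof}
Using the Hamming distance, set $\theta_y(x)=\min(1,d(y,Y_x)/\nu)$ and
\[
u_y(s)=\sum_{x\in G}e_{sx,x}\otimes c_{(x,s)},\qquad c_{(x,s)}=\exp\big(2\pi i\,\theta_y(x)h_{(x,s)}\big).
\]
Properties (2) and (3) are immediate. For (1), fix $y$ and let $T$ be the set of edges $(x,s)$ with $\theta_y(x)<1$.

We claim that $T$ is a forest. Suppose $\theta_y(x),\theta_y(x')<1$. Then some chain of at most $2\nu-2$ edges has boundary $\delta_x+\delta_{x'}$, and such a chain contains a path from $x$ to $x'$. So $T$ lies in a ball of radius $2\nu-1$, which is a tree by the choice of $G$.

For $j\notin T$ the $c_j$ are free Haar unitaries, and they are free from $\mathcal M_T=C^*(1,h_j:j\in T)$. Let $g\in\F$ be nontrivial. A nonzero diagonal entry of $u_y(g)$ is the product of the $c_j^{\pm1}$ along a closed path without backtracking. It has the form
\[
d_0\,c_{j_1}^{\pm1}\,d_1\cdots c_{j_r}^{\pm1}\,d_r,\qquad d_i\in\mathcal M_T,\quad j_i\notin T.
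\]
A forest contains no nonempty closed path without backtracking. Hence $r\ge1$, and no two consecutive letters $c_{j_i}^{\pm1}$, $c_{j_{i+1}}^{\pm1}$ are mutually inverse. Write each $d_i$ as a scalar plus an element of trace zero, and expand. Each term is an alternating product of centered elements of $\mathcal M_T$ and nonempty reduced words in the $c_j$, $j\notin T$. By freeness it has trace zero. Thus $u_y(g)$ has trace zero for all $g\ne1$. Since the trace is faithful, (1) follows.
\end{proof}

\section{Entropy of nuclear extensions.}

We first describe the system. Fix $\nu$, keep the notation of Section 3, and number the edges $j=1,\dots,m$. Let $\mathcal L\subset\mathcal N$ be the span of $1$ and all products of at most $\nu$ of the unitaries $u_y(s)^{\pm1}$. Since $\mathcal N$ is exact and $\mathcal L$ is finite dimensional, there is a contractive completely positive factorization $\Psi_\nu\Phi_\nu$, through an algebra of some finite rank $R$, such that
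\begin{equation}\label{eq:cb}
\|(\Psi_\nu\Phi_\nu-\id)|_{\mathcal L}\|_{cb}<1/\nu.
\end{equation}
Define recursively
\begin{equation}\label{eq:nj}
n_j=\nu R\,2^m\prod_{l<j}n_l^2\,2^{n_l^2},\qquad j=1,\dots,m.
\end{equation}
Then $n_1\ge\nu$ and $n_{j+1}\ge8n_j$. Put
\[
I_j=\{1,\dots,n_j\}^2,\qquad\Sigma_j=\Z_2^{I_j},\qquad C_j=C(\Sigma_j)\otimes M_{n_j}\otimes M_{n_j}.
\]
With $I=\prod I_j$ and $\Sigma=\prod\Sigma_j$, let
\[
D_\nu=C_1\otimes\dots\otimes C_m\otimes\mathcal N=C(\Sigma)\otimes B(\ell^2(I))\otimes\mathcal N.
\]
A pair $(\sigma,i)\in\Sigma\times I$ determines the vertex $y(\sigma,i)=(\sigma_j(i_j))_{j=1}^m$ of the cube. Define unitaries $U(s)\in D_\nu$ by
\[
U(s)(\sigma)=\sum_{i\in I}e_{i,i}\otimes u_{y(\sigma,i)}(s).
\]

Now let $\nu$ vary. On $\prod_\nu\ell^\infty(\Z,D_\nu)$ consider the shift $\alpha(f)(\nu,t)=f(\nu,t+1)$ and the evaluations $\pi_{\nu,t}(f)=f(\nu,t)$. Define elements $a_s$ $(s\in S)$ and $w$ by
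\begin{gather*}
a_s(\nu,0)=U(s),\\
w(\nu,n_j+r)=1\otimes e_{1,r}\otimes1\in C_j,\qquad w(\nu,3n_j+r)=1\otimes1\otimes e_{1,r}\in C_j,
\end{gather*}
for $1\le j\le m$ and $1\le r\le n_j$, all other values being zero. Let $A$ be the $C^*$--algebra generated by all translates of these three elements. By Lemma~\ref{lem:cube}(1), the $a_s$ generate a copy of $C^*_r(\F)$, whose unit we call $p$.

The reason for the next estimate is as follows. An orbit segment of length about $n_j$ need not record $\sigma_j$, because $U(s)$ hardly depends on it. The earlier $\sigma_l$ are cheap by then, and the later ones matter only through one bit each.

\begin{prop}\label{prop:zero}
The algebra $A$ is exact, and $\HT(\alpha|_A)=0$.
\end{prop}

\begin{proof}
Fix $d\ge1$ and $\epsilon>0$. Let $W_\ell$ be the set of products of between $1$ and $d$ factors taken from $\alpha^r(a_s)$, $\alpha^r(w)$ and their adjoints, with $0\le r<\ell$. We show that
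\begin{equation}\label{eq:poly}
\rcp(W_\ell,\epsilon)\le C\ell^5\qquad(\ell\ge1),
\end{equation}
where $C$ denotes constants depending only on $d$ and $\epsilon$. Monomials span a dense subspace of $A$, so this proves both assertions.

Call the sets $\{0\}$, $(n_j,2n_j]$ and $(3n_j,4n_j]$ the \emph{blocks} of $\nu$; the last two have \emph{level} $j$. The restriction of $\pi_{\nu,t}$ to $C^*(W_\ell)$ involves only the values of the generators on the window $[t,t+\ell)$. We apply \eqref{eq:sum}, using one such restriction for each kernel which occurs. Windows meeting no block give the zero map.

Suppose the window meets exactly one block. If this is $\{0\}$, the kernel is determined by $t$, because of Lemma~\ref{lem:cube}(1). The image of $W_\ell$ then lies in a fixed finite subset of $C^*_r(\F)$. For any other block, the image generates a matrix algebra of rank at most $\ell+1$. The kernel is then determined by the interval of those $r$ for which $t+r$ is in the block, and by whether $e_{1,1}$ occurs. So these windows give at most $3\ell^2$ kernels, over all $\nu$ together. They contribute at most $C\ell^3$ to \eqref{eq:sum}.

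Suppose the window meets at least two blocks, and let $j$ be the level of the last one. This block is at distance at least $n_j/2$ from its predecessor, so $n_j\le2\ell$. Consequently $\nu\le2\ell$ and $-\ell<t\le8\ell$, which leaves at most $18\ell^2$ pairs $(\nu,t)$. It remains to show that $\rcp(\pi_{\nu,t}(W_\ell),\epsilon)\le C\ell^3$ for each of them.

Put $\nu_0=\max(d,(1+4\pi d)/\epsilon)$. For $\nu\le\nu_0$, the set $\pi_{\nu,t}(W_\ell)$ lies in a finite subset of the exact algebra $D_\nu$ which does not depend on $t$ or $\ell$. The rank is then at most $C$.

For $\nu>\nu_0$, define $U'(s)$ like $U(s)$, but with the $j$--th coordinate of $y(\sigma,i)$ replaced by $0$. By Lemma~\ref{lem:cube}(2), substituting $U'(s)$ for $U(s)$ moves each monomial in $\pi_{\nu,t}(W_\ell)$ by at most $2\pi d/\nu$. Let $q_l\in C_l$ be the diagonal projection given by the condition $\sigma_l(i_l)=0$. The window meets no block of level greater than $j$. Hence the new monomials are contractions in $\mathcal E\otimes\mathcal L$, where
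\[
\mathcal E=\bigotimes_{l<j}C_l\ \otimes\ (1\otimes M_{n_j}\otimes M_{n_j})\ \otimes\ \bigotimes_{l>j}C^*(1,q_l).
\]
By \eqref{eq:cb}, the map $\id_{\mathcal E}\otimes\Psi_\nu\Phi_\nu$ moves them by less than $1/\nu$. Now \eqref{eq:pert} and \eqref{eq:nj} give
\[
\rcp(\pi_{\nu,t}(W_\ell),\epsilon)\le R\rank\mathcal E\le n_j^3\le8\ell^3.
\]
This proves \eqref{eq:poly}.
\end{proof}

\begin{prop}\label{prop:state}
Let $(B,\beta)$ be an extension of $(A,\alpha)$ with $\HT(\beta)<\infty$. Then $B$ has a state $\phi$ such that $\phi(p)=1$ and $\phi(a_s^*ba_s)=\phi(b)$ for all $b\in B$ and $s\in S$.
\end{prop}

\begin{proof}
Fix $\nu$, and represent $\mathcal M$ faithfully on a Hilbert space $H$ with a unit vector $\xi$. By Arveson's theorem, $\pi_{\nu,0}|_A$ extends to a contractive completely positive map
\[
\Theta:B\to C(\Sigma)\otimes B(\ell^2(I)\otimes\ell^2(G)\otimes H).
\]
The algebra $A$ lies in the multiplicative domain of $\Theta$, and $\Theta(p)=1$. Let $\psi_{\sigma,i,x}$ be the state of $B$ obtained by evaluating $\Theta$ at $\sigma$ and applying the vector state of $\delta_i\otimes\delta_x\otimes\xi$. Give $\Sigma\times I$ the uniform measure, so that $y(\sigma,i)$ is uniform on the cube, and put
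\[
\phi_{y,x}=\E\big[\psi_{\sigma,i,x}\mid y(\sigma,i)=y\big].
\]
Let $\phi_\nu$ be the average of $\phi_{y,x}$ over all pairs $(y,x)$ with $y\in Y_x$. Let $\phi$ be a weak$^*$ limit point of the sequence $(\phi_\nu)$. Then $\phi(p)=1$, so $\phi$ is a state. We check invariance on a self--adjoint contraction $b\in B$.

For $n\ge1$ and $r=(r_1,r_2)\in\{1,\dots,n\}^2$ set
\[
t_{n,r}=\alpha^{n+r_1}(w)\,\alpha^{3n+r_2}(w),\qquad
\eta(n)=\frac1{n^2}\,\E\Big\|\sum_r\pm\,t_{n,r}\,b\,t_{n,r}^*\Big\|.
\]
Each of these $n^2$ summands is a product of five elements of $\omega(4n+1)$, where $\omega=\{w,w^*,b\}$. Fix $0<\epsilon\le1$. By Lemma~\ref{lem:prod}, for large $n$,
\[
\log\rcp(\{t_{n,r}bt_{n,r}^*\}_r,10\sqrt\epsilon)\le(\HT(\beta)+1)(4n+1).
\]
Lemma~\ref{lem:signs} then gives $\eta(n)\le10\sqrt\epsilon+O(n^{-1/2})$. Hence $\eta(n)\to0$.

We claim that for all $\nu$, $y$, $x$ and $j$,
\begin{equation}\label{eq:lip}
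|\phi_{y,x}(b)-\phi_{y+\delta_j,x}(b)|\le2\eta(n_j).
\end{equation}
Up to sign, the difference equals
\[
2\,\E\big[(-1)^{\sigma_j(i_j)}\psi_{\sigma,i,x}(b)\ \big|\ \sigma_l(i_l)=y_l\text{ for all }l\ne j\big].
\]
The conditioning does not involve $\sigma_j$ or $i_j$. Let $i'$ be $i$ with its $j$--th coordinate replaced by $(1,1)$. Since $\Theta(t_{n_j,r})=1\otimes e_{1,r_1}\otimes e_{1,r_2}\in C_j$, we have $\psi_{\sigma,i,x}(b)=\psi_{\sigma,i',x}(t_{n_j,i_j}b\,t_{n_j,i_j}^*)$. Averaging first over $i_j$ therefore gives
\[
\frac1{n_j^2}\,\psi_{\sigma,i',x}\Big(\sum_{r\in I_j}(-1)^{\sigma_j(r)}\,t_{n_j,r}\,b\,t_{n_j,r}^*\Big).
\]
Bounding the state by the norm and averaging over $\sigma_j$ proves \eqref{eq:lip}.

For $y\in Y_x$, Lemma~\ref{lem:cube}(3) gives $\phi_{y,x}(a_s^*ba_s)=\phi_{y,sx}(b)$. By \eqref{eq:lip}, this is within $2\sup_{n\ge\nu}\eta(n)$ of $\phi_{y+\delta_{(x,s)},sx}(b)$. By \eqref{eq:Y}, the map $(y,x)\mapsto(y+\delta_{(x,s)},sx)$ permutes the pairs over which $\phi_\nu$ is averaged. Thus
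\[
|\phi_\nu(a_s^*ba_s)-\phi_\nu(b)|\le2\sup_{n\ge\nu}\eta(n),
\]
which tends to zero as $\nu\to\infty$.
\end{proof}

We can now prove the main theorem. Recall that $B$ has the \emph{weak expectation property} if, in the universal representation $B\subset B^{**}\subset B(H)$, there is a unital completely positive map $B(H)\to B^{**}$ fixing $B$. Nuclear algebras have this property.

\begin{thm}\label{thm:main}
There are a separable unital exact $C^*$--algebra $A$ and $\alpha\in\Aut(A)$ with $\HT(\alpha)=0$, such that $\HT(\beta)=\infty$ for every extension $(B,\beta)$ with $B$ nuclear. The same holds if $B$ merely has the weak expectation property.

In particular, let $u\in A\rtimes_\alpha\Z$ be the implementing unitary. Then $\HT(\Ad\rho(u))=\infty$ for every unital embedding $\rho:A\rtimes_\alpha\Z\to\mathcal O_2$.
\end{thm}

\begin{proof}
Adjoin a unit to the system above. Its entropy is zero by Proposition~\ref{prop:zero}. Suppose that $(B,\beta)$ is an extension of finite entropy with the weak expectation property. Let $\phi$ be the state of Proposition~\ref{prop:state}, extended normally to $B^{**}$. By Arveson's theorem and the weak expectation property, the embedding $\lambda(s)\mapsto a_s$ of $C_r^*(\F)$ extends to a contractive completely positive map $\theta:B(\ell^2(\F))\to B^{**}$. The $\lambda(s)$ lie in its multiplicative domain, and $\theta(1)=p$. So $\phi\circ\theta$ is a state invariant under each $\Ad\lambda(s)$. Its restriction to $\ell^\infty(\F)$ is an invariant mean, which is impossible.
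\end{proof}

\section{Entropy for automorphisms of hyperbolic and CAT(0) groups.}

In this section we construct the colorings required by Corollary~\ref{cor:col}.

\subsection{Hyperbolic groups.}

Let $\Gamma$ be an infinite word hyperbolic group and $\gamma\in\Aut(\Gamma)$. We work in a fixed Cayley graph. We use freely the standard facts on thin triangles, nearest point projections and quasi--geodesics \cite{BH,GH}. The word \emph{near} means within a distance bounded in terms of $\Gamma$ and $\gamma$ only. The same convention applies to the implied constants in the two lemmas below.

Write $(u|v)_z$ for the Gromov product and $(u|v)=(u|v)_1$. Fix $\delta\ge1$ with $(u|z)\ge\min((u|v),(v|z))-\delta$ for all $u,v,z$. Choose geodesics so that $[u,v]=u[1,u^{-1}v]$. Let $m(u,v;z)$ be the vertex of $[u,v]$ at distance $\lfloor(z|v)_u\rfloor$ from $u$. It is near the projection of $z$ to $[u,v]$.

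\begin{lem}\label{lem:seg}
Let $\Omega\ni1$ be finite and symmetric, and put
\[
Q=\{m(u,v;z):u,v,z\in\Omega^5\}.
\]
One can choose $a(y),b(y)\in yQ$, for $y\in\Gamma$, with the following property. Each set $x\Omega$ is a union of two parts. To each part there belong a geodesic $L$ and a point $q\in L$ such that, for all $y$ in that part, $a(y)$ and $b(y)$ are near $L$, and $q$ is near $[a(y),b(y)]$.
\end{lem}

\begin{proof}
Put $h_i(y)=\min\{(u|v):u,v\in y\Omega^i\}$. For $y\in x\Omega$ we have
\[
h_{i+1}(y)\le h_i(x)\le h_{i-1}(y).
\]
Let $x(t)$ be the point of $[1,x]$ at distance $t$ from $1$. Suppose that $y\in x\Omega$ and that $u,v$ realize $h_i(y)$, with $i\ge1$. Then $(u|x)\ge h_i(y)$, so $m(u,v;1)$ is near $x(h_i(y))$. The two parts correspond to the following two cases. In each, the definition of $a(y)$ and $b(y)$ does not involve $x$.

\emph{Case 1: $h_5(y)<h_3(y)-2\delta$.} For $i\in\{1,3\}$ let $u,v$ realize $h_i(y)$. One member $z$ of a pair realizing $h_5(y)$ satisfies $(z|u)\le h_5(y)+\delta<(u|v)-\delta$. It follows that $|(z|v)-(z|u)|\le\delta$. Since
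\[
(z|v)_u-(1|v)_u=(z|v)-(z|u),
\]
the point $m(u,v;z)\in yQ$ is near $m(u,v;1)$. Call it $a(y)$ for $i=1$ and $b(y)$ for $i=3$. If $y\in x\Omega$, these points are near $x(h_1(y))$ and $x(h_3(y))$. So $L=[1,x]$ and $q=x(h_2(x))$ have the required property.

\emph{Case 2: $h_5(y)\ge h_3(y)-2\delta$.} Let $u,v$ realize $h_5(y)$, and put $p=m(u,v;1)$. Among the points $m(u,v;z)$ with $z\in y\Omega^5$, let $a'$ be the last one in $[u,p]$ and $b'$ the first one in $[p,v]$. Let $\kappa$ be a large constant, specified below. If $a'$ or $b'$ is within $\kappa$ of $p$, let both $a(y)$ and $b(y)$ be that point. Otherwise put $a(y)=a'$ and $b(y)=b'$.

Given $x$, let $u',v'$ realize $h_4(x)$, and put $L=[u',v']$ and $q=m(u',v';1)$. If $y\in x\Omega$, then $|h_4(x)-h_5(y)|\le2\delta$. Hence $d(p,q)$ is bounded independently of $\kappa$, which settles the first alternative. In the second, note that $u',v'\in y\Omega^5$. So neither $m(u,v;u')$ nor $m(u,v;v')$ lies strictly between $a'$ and $b'$. The projection of $L$ to $[u,v]$ lies within $O(\delta)$ of the segment joining these two points, and it comes within a bounded distance of $p$. For large $\kappa$, the two points must therefore be on opposite sides of $[a',b']$. The segment joining them is then near $L$, and it contains $a'$, $p$ and $b'$.
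\end{proof}

Next we measure how periodic a geodesic can be. For $h\in\Gamma$ of infinite order, choose a unit speed geodesic line $L_h$ from its repelling to its attracting fixed point. Let $\pr_h(x)\in\R$ be the parameter of a point of $L_h$ nearest to $x$, and let $\tau(h)$ be the stable translation length. Then $\tau(h)\ge\tau_0>0$ for a constant $\tau_0$ \cite[III.$\Gamma$.3.17]{BH}. Also $\pr_h(h^ix)=\pr_h(x)+i\tau(h)+O(1)$, uniformly in $h$, $x$ and $i$. Define a pseudometric
\[
\per(x,y)=\sup_h\frac{|\pr_h(x)-\pr_h(y)|}{\tau(h)}.
\]
Because $\tau\ge\tau_0$, it is finite and left invariant up to $O(1)$. For the same reason, $\per(x',y')\le\per(x,y)+O(1)$ when $x',y'$ are near $[x,y]$.

Let $\mathcal T(a,b)$ be the set of vertices within a fixed distance $\kappa'$ of $[a,b]$. The constant $\kappa'$ is chosen large compared with $\delta$ and the constants of Lemma~\ref{lem:seg}. An \emph{occurrence} of $w\in\Gamma$ in $\mathcal T(a,b)$ is a vertex $g$ with $g,gw\in\mathcal T(a,b)$.

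\begin{lem}\label{lem:per}
\leavevmode
\begin{enumerate}
\item $\per(\gamma(x),\gamma(y))\le\per(x,y)+O(1)$.
\item If $|w|\ge d(a,b)/20$, then $w$ has $O(\per(a,b)+1)$ occurrences in $\mathcal T(a,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $h$, there is an integer $i$ with $|i|\le\per(x,y)+1$ and
\[
\pr_h(h^ix)-O(1)\le\pr_h(y)\le\pr_h(h^{i+1}x)+O(1).
\]
The quasi--isometry $\gamma$ takes $L_h$ to a uniform quasi--geodesic with the same ordered endpoints as $L_{\gamma(h)}$. By stability of quasi--geodesics, it respects projections to these lines, and the order along them, up to $O(1)$. So the displayed inequalities also hold for $\gamma(h)$, $\gamma(x)$ and $\gamma(y)$. Hence
\[
|\pr_{\gamma(h)}(\gamma(x))-\pr_{\gamma(h)}(\gamma(y))|\le(|i|+1)\tau(\gamma(h))+O(1).
\]
Divide by $\tau(\gamma(h))\ge\tau_0$, and note that every element of infinite order has the form $\gamma(h)$.

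(2) Let $N$ be the number of occurrences. We may assume that $N$ is large, and then so is $|w|$. Let $t(g)$ be the parameter of a point of $[a,b]$ nearest to $g$. Each occurrence satisfies $t(gw)=t(g)\pm|w|+O(1)$, and at least half of them have the same sign. Their parameters lie in an interval of length $20|w|$, with $O(1)$ of them in any unit interval. Fix a large constant $C_1$. Once $N$ is large, there are two occurrences $g,g'$ of the same sign for which $t=t(g')-t(g)$ satisfies $C_1\le t\le O(|w|/N)$.

The element $h=g'g^{-1}$ maps $[g,gw]$ to $[g',g'w]$. So for $z$ near $[g,gw]$, the point $hz$ is near $[a,b]$ and $t(hz)=t(z)+t+O(1)$. Take a vertex $z$ in the middle half of $[g,gw]$. Then $hz$ is again near $[g,gw]$. Therefore $d(z,hz)=t+O(1)$ and $(z|h^2z)_{hz}=O(1)$, with constants independent of $C_1$. For large $C_1$, the local--to--global principle shows that the broken geodesic through the points $h^iz$ is a uniform quasi--geodesic. Thus $h$ has infinite order, $z$ is near $L_h$, and $\tau(h)\le2t$. Applying this to the two ends $z,z'$ of the middle half gives
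\[
\per(a,b)+O(1)\ge\per(z,z')\ge\frac{|w|/2-O(1)}{2t}.
\]
The right side is at least a constant multiple of $N$.
\end{proof}

It remains to choose a marker on each segment, so that overlapping segments share few markers. The random choice below is modeled on the synchronizing sets of Kempa and Kociumaka \cite{KK}.

\begin{thm}\label{thm:hyp}
Every automorphism $\gamma$ of a word hyperbolic group satisfies $\HT(\gamma)=0$. More precisely, $\log\rcp(\omega(n),\epsilon)=O(\log^3n)$ for every finite $\omega\subset\Gamma$ and $\epsilon>0$.
\end{thm}

\begin{proof}
We may assume that $\Gamma$ is infinite and that $\omega\ni1$ is symmetric. Constants may now depend on $\omega$. Take $k$ and $\Omega$ as in \eqref{eq:Omega}, take $Q$ as in Lemma~\ref{lem:seg}, and put $Q'=\Omega Q$. For $g\in\omega(n)$ we have $|g|\le2^{O(n)}$, and $\per(1,g)=O(n)$ by Lemma~\ref{lem:per}(1). The points of $Q'$ lie on geodesics between points of $\Omega^6$. So $Q'$ has diameter at most $2^{O(n)}$, and its diameter for $\per$ is $O(nk)$. Hence there is $P=O(nk)$, $P\ge1$, which bounds the number of occurrences in Lemma~\ref{lem:per}(2) for all $a,b\in Q'$. Put $\Lambda=\log(3|Q'|^2)=O(\log^3n)$.

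Fix a large power of two $\ell_0$, depending only on $\Gamma$ and $\gamma$. We claim that for each power of two $\ell\ge\ell_0$ there is a set $W_\ell$ of elements of length $\ell$ with the following properties.
\begin{enumerate}
\item[(a)] If $a,b\in Q$ and $2\ell\le d(a,b)<4\ell$, then $g,gw\in[a,b]$ for some vertex $g$ and some $w\in W_\ell$.
\item[(b)] If $a,b\in Q'$ and $d(a,b)\le20\ell$, then only $O(P\Lambda)$ elements of $W_\ell$ occur in $\mathcal T(a,b)$.
\end{enumerate}
Put each element of length $\ell$ in $W_\ell$ independently, with probability $\min(1,P\Lambda/\ell)$. In (a), the subsegments of $[a,b]$ of length $\ell$ represent at least $\ell/P$ distinct elements. So (a) fails for a given pair with probability at most $e^{-\Lambda}$. In (b), at most $C\ell$ elements of length $\ell$ occur at all, for a constant $C\ge1$. By Chernoff's bound, the probability that $6CP\Lambda$ or more of them are chosen is at most $2^{-6CP\Lambda}\le e^{-\Lambda}$. Since $2|Q'|^2e^{-\Lambda}<1$, the claim follows.

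For $a,b\in Q$, let $g(a,b)=a$ if $d(a,b)<2\ell_0$, and otherwise let $g(a,b)$ be a vertex $g$ as in (a). Color $y\in\Gamma$ by
\[
c(y)=y\,g\big(y^{-1}a(y),\,y^{-1}b(y)\big).
\]
The element $y^{-1}c(y)$ takes at most $|Q|^2$ values. So $c(x)=c(y)$ confines $x^{-1}y$ to a set $F$ with $|F|\le|Q|^4\le|\Omega|^{60}$.

We count the colors on one of the two parts of $x\Omega$, with its $L$ and $q$. If $d(a(y),b(y))<2\ell_0$, then $c(y)$ is near $q$, which allows $O(1)$ colors. Next fix $\ell$, and consider those $y$ with $2\ell\le d(a(y),b(y))<4\ell$. All their endpoints $a(y),b(y)$ are near $L$ and within $4\ell+O(1)$ of $q$. Let $a^*,b^*\in xQ'$ be two of these endpoints whose projections to $L$ are extreme. By the choice of $\ell_0$ and $\kappa'$, we have $d(a^*,b^*)\le20\ell$, and all the segments $[a(y),b(y)]$ lie in $\mathcal T(a^*,b^*)$. Thus $x^{-1}c(y)$ is an occurrence of an element of $W_\ell$ in $\mathcal T(x^{-1}a^*,x^{-1}b^*)$. By (b) and the definition of $P$, this allows $O(P^2\Lambda)$ colors.

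Only $O(n)$ values of $\ell$ arise. So $c$ is an $(\Omega,K,F)$--coloring with $K=O(nP^2\Lambda)=n^{O(1)}$. Lemma~\ref{lem:col} gives $\rcp(\omega(n),\epsilon)\le|\Omega|^{61}$ for large $n$.
\end{proof}

\subsection{CAT(0) spaces.}

A metric space $X$ has \emph{finite Nagata dimension} if there are an integer $N\ge2$ and a constant $c\ge1$ with the following property. For every $s>0$, the space has a partition into sets of diameter at most $cs$, such that each set of diameter at most $s$ meets at most $N$ of them. The topological dimension of $X$ is then less than $N$. Symmetric spaces of non--compact type, Euclidean buildings, and their finite products have finite Nagata dimension. For these facts see \cite[\S\S2--3]{LS}.

Let $X$ be such a space, and assume that it is proper and CAT(0). A nonempty finite set $Y\subset X$ has a circumradius $\rad Y$ and a unique circumcenter $\cen Y$. For $Y\subset Y'$, the CAT(0) inequality at the midpoint of the two centers gives
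\begin{equation}\label{eq:cen}
d(\cen Y,\cen Y')^2\le2\big((\rad Y')^2-(\rad Y)^2\big).
\end{equation}
Helly's theorem holds in $X$: finitely many convex sets have a common point if any $N$ of them do \cite[Theorem 1.1]{I}. Applied to balls, it shows that $Y$ has a subset of at most $N$ points with the same circumradius, and hence the same circumcenter.

\begin{lem}\label{lem:cat}
Let $\Gamma$ act properly and isometrically on $X$, and let $o\in X$. There is a constant $C$ with the following property. Let $\Omega\ni1$ be finite and symmetric, with $d(o,go)\le r$ for $g\in\Omega$, where $r\ge2$. Then there is an $(\Omega,K,F)$--coloring with
\[
K\le r^C,\qquad|F|\le|\Omega|^{C\sqrt r}\,\sup_q\,\#\{g\in\Gamma:d(q,gq)\le2c\}.
\]
Here $q$ ranges over the closed convex hull of $\Omega^{\lceil C\log r\rceil}o$.
\end{lem}

\begin{proof}
Fix an integer $J$ with $3c/\sqrt J\le N^{-2}$, and put $s_i=2rN^{-2i}$. We construct maps $\chi_i$ from $\Gamma$ to sets of colors, maps $f_i:\Gamma\to X$, and finite sets $Q_i\subset X$, such that for all $x\in\Gamma$:
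\begin{enumerate}
\item[(a)] $|\chi_i(x\Omega)|\le(NJ)^i$;
\item[(b)] if $y,y'\in x\Omega$ and $\chi_i(y)=\chi_i(y')$, then $d(f_i(y),f_i(y'))\le s_i$;
\item[(c)] $f_i(x)\in xQ_i$.
\end{enumerate}
Start with $\chi_0$ constant, $f_0(x)=xo$ and $Q_0=\{o\}$.

Given stage $i$, partition $X$ at scale $s_i$. Let $\chi'(y)$ record $\chi_i(y)$ and the piece containing $f_i(y)$. By (b), $|\chi'(x\Omega)|\le N(NJ)^i$. Join $y$ to $y'$ by an edge if $\chi'(y)=\chi'(y')$ and $y^{-1}y'\in\Omega^2$. Let $Y_j(y)$ be the image under $f_i$ of the ball of radius $j$ about $y$ in this graph. The numbers $\rad Y_j(y)$ increase with $j$ and do not exceed $cs_i$. So we can choose $j=j(y)\in\{1,3,\dots,2J-1\}$ with
\[
(\rad Y_{j+1}(y))^2-(\rad Y_{j-1}(y))^2\le c^2s_i^2/J.
\]
Put $\chi_{i+1}(y)=(\chi'(y),j(y))$ and $f_{i+1}(y)=\cen Y_{j(y)}(y)$. Then (a) holds.

If $y,y'\in x\Omega$ have the same new color, they are adjacent and share the same $j$. Both $Y_j(y)$ and $Y_j(y')$ then lie between $Y_{j-1}(y)$ and $Y_{j+1}(y)$. By \eqref{eq:cen}, their centers are at distance at most $2\sqrt2\,cs_i/\sqrt J\le s_{i+1}$. This gives (b). For (c), let $Q_{i+1}$ consist of the circumcenters of all subsets of $\Omega^{4J}Q_i$ with at most $N$ points.

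We have $|Q_{i+1}|\le(|\Omega|^{4J}|Q_i|)^N$, so $|Q_i|\le|\Omega|^{8JN^i}$. Also $Q_i$ lies in the closed convex hull of $\Omega^{4Ji}o$. Stop at the first $i$ with $s_i\le1$. Then $i=O(\log r)$ and $N^i\le N\sqrt{2r}$. Refine $\chi_i$ once more, by the piece containing $f_i(y)$ in a partition at scale $1$. The result has at most $N(NJ)^i\le r^C$ colors on each $x\Omega$.

If $x$ and $y$ have the same color, then $g=x^{-1}y$ satisfies $d(q,gq')\le c$ for some $q,q'\in Q_i$. Two such elements $g,g'$ belonging to the same pair $q,q'$ satisfy $d(q,g'g^{-1}q)\le2c$. This gives the bound on $|F|$.
\end{proof}

\begin{thm}\label{thm:cat}
Let a finitely generated group $\Gamma$ act properly and isometrically on a proper CAT(0) space $X$ of finite Nagata dimension. Assume that the action is cocompact, or that $X$ is a rank one symmetric space of non--compact type. Then every inner automorphism of $\Gamma$ has entropy zero.
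\end{thm}

\begin{proof}
For an inner automorphism, the elements of $\omega(n)$ have word length $O(n)$. So Lemma~\ref{lem:cat} applies to the set $\Omega$ of \eqref{eq:Omega} with $r=O(nk)$. By Corollary~\ref{cor:col}, it suffices to show that the supremum in the lemma is $n^{O(1)}$. For a cocompact action it is bounded.

In rank one, we take the convex hull of orbit points of word length $n^{O(1)}$. It lies within a bounded distance of the union of the geodesics joining these points \cite[\S2.5]{Bo}. The ends of such a geodesic are also joined by a path of length $n^{O(1)}$ which stays at bounded distance from $\Gamma o$. By \cite[III.H.1.6]{BH}, the geodesic lies within $O(\log n)$ of that path. So each $q$ is within $O(\log n)$ of $\Gamma o$. The supremum is therefore at most $\#\{g:d(o,go)\le O(\log n)\}$, which is $n^{O(1)}$ by comparing volumes.
\end{proof}

\section{Applications.}

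\subsection{Simple algebras and inner automorphisms.}

The failure in Theorem~\ref{thm:main} is not caused by ideals or by outerness. To see this we use the constructions of \cite[\S6.3]{BDS}, which need only exactness until the resulting algebra is identified with a Cuntz algebra.

\begin{subthm}
For each $h\in[0,\infty)$ there is a separable, unital, simple, purely infinite, exact $C^*$--algebra with an inner automorphism of entropy $h$, all of whose nuclear extensions have infinite entropy.
\end{subthm}

\begin{proof}
The last property passes to extensions. So it suffices to extend the system of Theorem~\ref{thm:main} suitably. Take its direct sum with a separable unital abelian system of entropy $h$, and form the crossed product. We obtain $(A_1,\Ad u)$, of entropy $h$.

Represent $A_1$ faithfully, with infinite multiplicity, on a separable Hilbert space $H$. Put $A_2=(A_1\oplus\mathbb C1)+\mathcal K(H\oplus H)$. By \cite[Theorem 3.5]{BDS}, the automorphism $\Ad(u\oplus1)$ of $A_2$ has entropy $h$. A unit vector in the second summand gives an invariant state with faithful GNS representation.

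Tensor with $C(\mathbb T)$ and its Haar state, and form the crossed product again. Then take the reduced free product with the Toeplitz algebra in its vacuum state. By \cite[Proposition 6.3.1]{BDS}, the implementing unitary has entropy $h$ on this free product. The free product is simple, as observed in the proof of \cite[Theorem 6.3.2]{BDS}. Finally, tensor with $\mathcal O_2$.
\end{proof}

\subsection{Lattices in semisimple Lie groups.}

For the rigidity, arithmeticity and finite covolume theorems used below, see \cite{WM}.

\begin{subthm}\label{thm:lattice}
Let $\Gamma$ be an irreducible lattice in a connected semisimple Lie group $G$ with trivial center and no compact factors. If $\Gamma$ is cocompact or $G$ has real rank one, then every automorphism of $\Gamma$ has entropy zero. In all other cases, some inner automorphism of $\Gamma$ has positive entropy.
\end{subthm}

\begin{proof}
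Lattices in $PSL_2(\R)$ are word hyperbolic, so Theorem~\ref{thm:hyp} applies to them. For the other groups, $\operatorname{Out}(\Gamma)$ is finite by the rigidity theorems of Mostow, Prasad and Margulis. Some power of any automorphism is then inner, and the first assertion follows from Theorem~\ref{thm:cat}.

Suppose that $\Gamma$ is not cocompact and the real rank is at least two. By Margulis' arithmeticity theorem, $G=\mathbf G(\R)^\circ$ for an adjoint, $\Q$--simple, $\Q$--isotropic group $\mathbf G$, with $\Gamma$ commensurable to $\mathbf G(\Z)$. Take a maximal proper parabolic $\Q$--subgroup. Let $\mathbf U$ be its unipotent radical, with Lie algebra $\mathfrak u$. A Levi subgroup is an almost direct product of a one dimensional split torus and a connected reductive group $\mathbf M$ without nontrivial $\Q$--characters. The group $\mathbf M$ has positive real rank. By Borel and Harish-Chandra, $\Gamma_M=\Gamma\cap\mathbf M(\R)$ and $\Gamma_U=\Gamma\cap\mathbf U(\R)$ are lattices in $\mathbf M(\R)$ and $\mathbf U(\R)$.

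The action of $\mathbf M$ on $\mathfrak u$ is faithful. Indeed, an element acting trivially also acts trivially on the opposite nilradical, which is dual to $\mathfrak u$. These two subalgebras generate a nonzero ideal defined over $\Q$, hence the whole Lie algebra of $\mathbf G$.

We claim that some $t\in\Gamma_M$ has an eigenvalue on $\mathfrak u$ off the unit circle. Otherwise all these eigenvalues are roots of unity, by Kronecker's theorem. A neat subgroup of finite index in $\Gamma_M$ is then unipotent, hence nilpotent. So the reductive group $\mathbf M(\R)$ is amenable, and has no nontrivial unipotent elements. This makes $\Gamma_M$ finite and $\mathbf M(\R)$ compact, a contradiction.

Such a $t$ also has an eigenvalue off the unit circle on $\mathfrak u/[\mathfrak u,\mathfrak u]$. The image of $\Gamma_U$ there is a $t$--invariant lattice $\Z^d$. So the dual automorphism of $\mathbb T^d$ has positive entropy for Haar measure. Now $C(\mathbb T^d)$ is an equivariant quotient of the nuclear algebra $C^*(\Gamma_U)\subset C^*_r(\Gamma)$. The pullback of Haar measure is an invariant state with the same positive Connes--Narnhofer--Thirring entropy \cite[Theorem VII.2]{CNT}. That entropy is a lower bound for $\HT$ \cite[Proposition 4.6]{V}. By monotonicity, $\HT(\Ad t)>0$.
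\end{proof}

\subsection{The CNT variational principle.}

For an automorphism $\gamma$ of a countable abelian group, Berg's theorem says that $\HT(\gamma)=h_\tau(\gamma)$. Here $h_\tau$ is the CNT entropy for the canonical trace. In \cite[\S6.2]{BDS} this equality is shown to pass to free products. The inequality $h_\phi\le\HT$ holds for every invariant state of a unital exact system \cite[Proposition 9]{D2}, so we obtain new cases of it.

\begin{subcor}
Let $\Gamma$ be a word hyperbolic group, or a cocompact or rank one lattice as in Theorem~\ref{thm:lattice}. Let $\gamma\in\Aut(\Gamma)$. Then $h_\phi(\gamma)=\HT(\gamma)=0$ for every invariant state $\phi$ of $C^*_r(\Gamma)$. In particular, $\gamma$ satisfies the CNT variational principle.
\end{subcor}

\end{document}
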